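\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\const}[1]{\underline{#1}}
\newcommand{\Ab}{\overline{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Grassmannian cluster categories via double flags}
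\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60 (primary), 16G20, 16G50 (secondary)}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Jensen-King-Su that the
Grassmannian cluster category $\CM(A)$, modulo one indecomposable projective,
is Geiss-Leclerc-Schr\"oer's category $\Sub Q_k$, and that each object of
$\Sub Q_k$ has a unique minimal lift, of rank equal to the dimension of its
socle. An object of either category is a single $\CC[[t]]$-module carrying two
flags, and lifting amounts to covering this module by a free one. The method
also proves the theorem over $\CC[t]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_{k,n}$ be the Grassmannian of $k$-planes in $\CC^n$, where $0<k<n$.
Its homogeneous coordinate ring is a cluster algebra, by work of
Fomin-Zelevinsky \cite{FZ} for $k=2$ and Scott \cite{Sc} in general.
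Geiss-Leclerc-Schr\"oer \cite{GLS} categorified the coordinate ring of the open
cell, using a category $\Sub Q_k$ of modules over the preprojective algebra of
type $A_{n-1}$. One frozen variable is lost on passing to the cell.
Jensen-King-Su \cite{JKS} restored it, as a projective module $P_n$, in the
category $\CM(A)$ of Cohen-Macaulay modules over a certain $\CC[[t]]$-algebra
$A$. Their categorification rests on one main theorem \cite[Thm.~4.5]{JKS}:
an exact functor
\[
  \pi\colon \CM(A)\to\Sub Q_k
\]
identifies $\Sub Q_k$ with the quotient of $\CM(A)$ by $P_n$, each $N$ in
$\Sub Q_k$ has a unique lift without a summand $P_n$, and the rank of this lift
is $\dim\soc N$.

The original proof is homological. It uses a self-duality of $A$ to show that
$P_n$ is injective in $\CM(A)$ and to compute $\Ext^1_A(-,P_n)$. It then lifts
objects by analysing a Yoneda product, lifts morphisms by taking cones in the
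derived category, and obtains uniqueness from the Krull-Schmidt Theorem.
Demonet-Iyama \cite{DI} extended the equivalence to a large class of orders,
using torsion pairs in exact categories, and gave a quasi-inverse composed of
two dualities and a syzygy over $A$. Recently Riordan \cite{Ri}, building on
\cite{JKS2}, replaced $P_n$ by any rank one module; there objects are lifted by
a pull-back of $A$-modules. These results are more general than ours. In each
of them, the vanishing of $\Ext^1_A(-,P_n)$, or its analogue, is an input.

The aim of this paper is to prove the theorem (Theorem~\ref{thm:main}) from the
definitions, with no duality, Ext groups, injective objects or Krull-Schmidt
Theorem. The point is that every object of $\CM(A)$ or $\Sub Q_k$ is just a
pair of flags in the $\CC[[t]]$-module at vertex $k$, and that $\pi$ divides
this module by the common bottom term of the flags. To invert $\pi$, one covers
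the module at vertex $k$ by a free module and takes the preimages of the flags.

The flag description has clear precedents. For a single flag it goes back to
Nakajima \cite[\S7]{Na}, and Karp-Thomas \cite{KT} give a dictionary between
modules over type $A$ preprojective algebras and pairs of flags compatible with
a nilpotent operator. It is also classical to view a lattice over a tiled order
as a configuration of lattices in one vector space (see \cite[Ch.~13]{Si} and
cf.\ \cite[\S6]{JKS}). What we add is that, once both categories are described
in this way at the same vertex, the whole theorem reduces to free presentations
over $\CC[[t]]$.

After explaining the idea in Section~\ref{sec:motiv}, we give the proof in
Sections~\ref{sec:cat} and~\ref{sec:main}; it uses no result from the papers
above. In Section~\ref{sec:poly} we show that the theorem remains true without
completion, a case left conditional in \cite[Rem.~3.3]{JKS}.

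\section{Motivating observations}\label{sec:motiv}

A finite dimensional $\CC[[t]]$-module $V$ can be written as $F/L$, with $F$
free of finite rank. Any map $F/L\to F'/L'$ lifts to a map $F\to F'$, and the
lifts of zero are the maps with image in $L'$. Up to isomorphism, just one
presentation of $V$ has no summand of the form $L=F=\CC[[t]]$. Its rank is the
number of Jordan blocks of $t$ on $V$, which is $\dim\soc V$.

These familiar facts have exactly the shape of the theorem (cf.\ the example in
\cite[\S1]{DI}). Furthermore, they are unaffected if $V$ is decorated with a
family of submodules, because submodules of $V$ are the same as submodules of
$F$ containing $L$. So our task is only to recognise the objects of $\CM(A)$
and $\Sub Q_k$ as decorated $\CC[[t]]$-modules.

\section{Describing the categories}\label{sec:cat}

Put $Z=\CC[[t]]$. Consider the quiver with vertex set $\ZZ/n\ZZ$, so that
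vertices $0$ and $n$ coincide, and with two arrows $x\colon i-1\to i$ and
$y\colon i\to i-1$ along each \emph{edge} $i=1,\dots,n$. By a
\emph{representation} $M$ we mean finitely generated $Z$-modules $M_i$ at the
vertices, with $Z$-linear maps along the arrows satisfying $xy=yx=t$.

Let $A$ be the path algebra of this quiver over $Z$, modulo the relations
\begin{equation}\label{eq:rels}
  xy=yx=t,\qquad x^k=y^{n-k}
\end{equation}
at every vertex. These give $x^n=t^{n-k}$ and $y^n=t^k$. Hence $A$ is finite
over $Z$ and completing at $t$ is the same as completing at the arrows, so $A$
is the algebra $\widehat A$ of \cite[\S3]{JKS}. The category $\CM(A)$ consists
of the representations with $x^k=y^{n-k}$ and all $M_i$ free. Writing $e_n$ for
the idempotent at vertex $n$, we set
\[
  P_n=Ae_n,\qquad \pi M=M/Ae_nM .
\]

A finite dimensional module $N$ over the preprojective algebra $\Pi$ of type
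$A_{n-1}$ is given by finite dimensional vector spaces $N_i$, with $N_0=0$, and
linear maps along the arrows satisfying $xy=yx$. As $N_0=0$, both $x$ and $y$
are nilpotent. Thus $N$ is a representation, with $t$ acting as $xy$, and
$\soc N=\ker x\cap\ker y$. The full subcategory $\Sub Q_k$ consists of those
$N$ with $\soc N\subseteq N_k$, that is, of the submodules of finite sums of
the injective hull $Q_k$ of the simple at $k$.

Call the arrows $x$ on the edges $1,\dots,k$ and $y$ on the edges
$k+1,\dots,n$ \emph{inward}. They form the two paths $x^k$ and $y^{n-k}$ from
vertex $0$ to vertex $k$.

\begin{definition}\label{def:flag}
A \emph{double flag} $X$ is a finitely generated $Z$-module $X_k$ with
submodules
\[
  X_0\subseteq X_1\subseteq\dots\subseteq X_k\supseteq\dots\supseteq
  X_{n-1}\supseteq X_n,\qquad X_0=X_n,
\]
such that $t$ maps the larger of any two adjacent terms into the smaller.
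We regard $X$ as a representation, in which inward arrows act by inclusion and
all other arrows act by multiplication by $t$.
\end{definition}

Note that $t^kX_k\subseteq X_0$. Since morphisms of representations commute
with the inward arrows, a morphism of double flags $X\to X'$ is simply a
$Z$-linear map $f\colon X_k\to X'_k$ with $f(X_i)\subseteq X'_i$ for all $i$.

Our first lemma is the count made for rank one modules in
\cite[Prop.~5.2]{JKS}.

\begin{lemma}\label{lem:module}
Every double flag is an $A$-module.
\end{lemma}

\begin{proof}
Let $I=\{1,\dots,k\}$. If the path $x^k$ from some vertex uses the set of edges
$E$, then the path $y^{n-k}$ from that vertex uses the complement of $E$. These
paths therefore act by $t^{|E\smallsetminus I|}$ and $t^{|I\smallsetminus E|}$
respectively, and the exponents agree because $|E|=|I|$.
\end{proof}

\begin{proposition}\label{prop:flags}
Up to isomorphism,
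\begin{enumerate}
\item[(a)] the objects of $\CM(A)$ are the double flags $M$ with $M_k$ free;
\item[(b)] the objects of $\Sub Q_k$ are the double flags $N$ with $N_0=0$.
\end{enumerate}
In case \textup{(b)}, $\soc N$ is the kernel of $t$ on $N_k$.
\end{proposition}

\begin{proof}
Suppose that, in a representation $X$, the inward arrows are injective and the
two maps $x^k,y^{n-k}\colon X_0\to X_k$ agree. Replace each $X_i$ by its image
in $X_k$ along the inward arrows. These arrows become inclusions, and $xy=yx=t$
forces the others to be multiplication by $t$. So $X$ is isomorphic to a double
flag.

(a) This applies to any $M$ in $\CM(A)$, where every arrow is injective because
$t$ is. The converse follows from Lemma~\ref{lem:module}, as submodules of a
free $Z$-module are free.

(b) Let $N$ be in $\Sub Q_k$. The kernel of $x$ on
$N_1\oplus\dots\oplus N_{k-1}$ is preserved by $y$, since $xy=yx$ and $N_0=0$.
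It is thus a submodule which meets $\soc N$ trivially, so it is zero. In the
same way, $y$ is injective on $N_{k+1}\oplus\dots\oplus N_{n-1}$. As $N_0=0$,
the first paragraph applies to $N$.

Conversely, a double flag $N$ with $N_0=0$ is killed by $t^k$, so is a finite
dimensional $\Pi$-module. Each vertex other than $k$ is the source of an
inclusion, while both arrows leaving $k$ are multiplication by $t$. Hence
$\soc N$ is the kernel of $t$ on $N_k$.
\end{proof}

From now on, all objects of $\CM(A)$ and $\Sub Q_k$ are taken to be double
flags. The \emph{rank} $\rk M$ of $M$ in $\CM(A)$ is the rank of the free
module $M_k$. This agrees with \cite[Def.~3.5]{JKS}, which uses the length of
$M[t^{-1}]$ over $A[t^{-1}]$, because all arrows of $M[t^{-1}]$ are non-zero
scalars and so its submodules correspond to the subspaces of $M_k[t^{-1}]$.

For a finitely generated $Z$-module $L$, let $\const{L}$ be the
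\emph{constant} double flag, all of whose terms are $L$. For any double flag
$X$, the description of morphisms gives
\begin{equation}\label{eq:homs}
  \Hom_A(\const{L},X)=\Hom_Z(L,X_0),\qquad
  \Hom_A(X,\const{L})=\Hom_Z(X_k,L).
\end{equation}
(Compare the adjoint functors in \cite[\S5]{JKS2}.)

\begin{lemma}\label{lem:Pn}
We have $P_n\cong\const{Z}$ and, for $M$ in $\CM(A)$, the module $\pi M$ is the
double flag with terms $M_i/M_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rels}, the $Z$-span of the paths
$e_n,\,xe_n,\dots,\,x^ke_n=y^{n-k}e_n,\dots,\,ye_n$ is stable under $x$ and
$y$, so it is all of $P_n$. There is one of these generators at each vertex,
and the map $P_n\to\const{Z}$ with $e_n\mapsto1$ sends each of them to $1$.
This map is therefore an isomorphism. For the second claim, the submodule
$Ae_nM$ generated by $M_0$ is $\const{M_0}$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

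Call $M$ in $\CM(A)$ a \emph{lift} of $N$ if $\pi M\cong N$, and call it
\emph{minimal} if $P_n$ is not isomorphic to a direct summand of $M$. The
following is \cite[Thm.~4.5]{JKS}, together with the assertion from
\cite[Prop.~4.3]{JKS} that the functor is well-defined and exact.

\begin{theorem}\label{thm:main}
The functor $\pi$ restricts to an exact functor $\CM(A)\to\Sub Q_k$, which is
essentially surjective and full, and which kills precisely the morphisms that
factor through some $P_n^{\oplus r}$. Thus it induces an equivalence
\[
  \CM(A)/[P_n]\simeq\Sub Q_k .
\]
Each $N$ in $\Sub Q_k$ has a minimal lift $M$, unique up to isomorphism, and
$\rk M=\dim\soc N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Pn} and Proposition~\ref{prop:flags}(b), $\pi$ takes
$\CM(A)$ into $\Sub Q_k$. It is exact by the Snake Lemma, because $(\pi M)_i$
is the cokernel of the natural injection $M_0\to M_i$. For $M,M'$ in $\CM(A)$,
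write $p\colon M_k\to(\pi M)_k$ and $p'\colon M'_k\to(\pi M')_k$ for the
quotient maps.

\emph{Objects.} Given $N$ in $\Sub Q_k$, choose a surjection $q\colon F\to N_k$
from a free $Z$-module of finite rank and set
\begin{equation}\label{eq:lift}
  M_i=q^{-1}(N_i).
\end{equation}
This is a double flag with $M_k=F$ and $M_0=\ker q$. So $M$ is in $\CM(A)$ and
$\pi M\cong N$.

\emph{Morphisms.} Let $g\colon\pi M\to\pi M'$ be a morphism. As $M_k$ is free,
there is a $Z$-linear map $f\colon M_k\to M'_k$ with
\begin{equation}\label{eq:square}
  p'f=gp .
\end{equation}
Any such $f$ is a morphism $M\to M'$ with $\pi f=g$, because
$p'f(M_i)\subseteq(\pi M')_i$ and $M'_i$ is the full preimage of $(\pi M')_i$.

If a morphism $f\colon M\to M'$ has $\pi f=0$, then $f(M_k)\subseteq M'_0$, so
$f$ factors through $\const{M'_0}$. This is a sum of copies of $P_n$, since
$M'_0$ is free. The converse holds because $\pi P_n=0$.

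\emph{Minimal lifts.} Let $N=\pi M$. By \eqref{eq:homs}, $\const{Z}$ is a
summand of $M$ if and only if there are $v\in M_0$ and a $Z$-linear map
$\lambda\colon M_k\to Z$ with $\lambda(v)=1$. As $M_k$ is free and $Z$ is
local, this says that $M_0\not\subseteq tM_k$. Since $M_0=\ker p$, we conclude
that
\begin{equation}\label{eq:minimal}
  \text{$M$ is minimal}\iff
  \text{$p$ induces an isomorphism $M_k/tM_k\to N_k/tN_k$.}
\end{equation}
Hence \eqref{eq:lift} gives a minimal lift, if $q$ is chosen to send a basis of
$F$ to representatives of a basis of $N_k/tN_k$; these generate $N_k$ because
$t$ acts nilpotently. For any minimal lift, \eqref{eq:minimal} and
Proposition~\ref{prop:flags} give
\[
  \rk M=\dim N_k/tN_k=\dim\ker(t\colon N_k\to N_k)=\dim\soc N .
\]

Finally, let $M,M'$ be minimal, let $g\colon\pi M\to\pi M'$ be an isomorphism
and choose $f$ as in \eqref{eq:square}. By \eqref{eq:minimal},
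$f\colon M_k\to M'_k$ is invertible modulo $t$, so its determinant is a unit
and it is invertible. Then $pf^{-1}=g^{-1}p'$, so $f^{-1}$ is also a morphism,
and $M\cong M'$.
\end{proof}

\begin{example}
Take $k=3$, $n=6$. Let $N_3$ have $\CC$-basis $a,ta,b$, with $t^2a=tb=0$, and
put
\[
  N_1=\CC b,\qquad N_2=N_4=\CC ta\oplus\CC b,\qquad N_5=\CC(ta+b).
\]
This defines $N$ in $\Sub Q_3$, with two dimensional socle. Its minimal lift
has $M_3$ free on $a,b$, with the other terms spanned over $Z$ as follows:
\[
  M_0=\langle t^2a,\,tb\rangle,\quad M_1=\langle t^2a,\,b\rangle,\quad
  M_2=M_4=\langle ta,\,b\rangle,\quad M_5=\langle t^2a,\,ta+b\rangle .
\]
\end{example}

\begin{remark}\label{rem:classes}
Splitting off copies of $P_n$, each of which lowers the rank by one, we can
write any $M$ in $\CM(A)$ as the sum of the minimal lift of $\pi M$ and
$P_n^{\oplus r}$, where $r=\rk M-\dim\soc\pi M$. So $M\mapsto(\pi M,r)$ is a
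bijection from isomorphism classes in $\CM(A)$ to pairs consisting of an
isomorphism class in $\Sub Q_k$ and an integer $r\geq0$. It is additive on
direct sums.
\end{remark}

The application to cluster algebras also uses a comparison of extensions
\cite[Cor.~4.6]{JKS}. This is not part of the theorem, but it comes from the
same construction.

\begin{corollary}\label{cor:ext}
For $M',M''$ in $\CM(A)$, the functor $\pi$ induces an isomorphism
\[
  \Ext^1_A(M'',M')\cong\Ext^1_\Pi(\pi M'',\pi M').
\]
\end{corollary}

\begin{proof}
Both categories are closed under extensions and $\pi$ is exact, so it induces a
homomorphism. Put $N'=\pi M'$ and $N''=\pi M''$, and let
$0\to N'\to N\to N''\to0$ be exact. The Horseshoe Lemma gives a surjection
$M'_k\oplus M''_k\to N_k$ compatible with the quotient maps onto $N'_k$ and
$N''_k$. Let $M$ be the resulting lift \eqref{eq:lift}. For each $i$, the exact
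sequence $0\to M'_k\to M_k\to M''_k\to0$ maps onto the exact sequence
\[
  0\to N'_k/N'_i\to N_k/N_i\to N''_k/N''_i\to0,
\]
so the sequence of kernels $0\to M'_i\to M_i\to M''_i\to0$ is exact. This
proves surjectivity.

Now let $\rho\colon M\to M''$ be a surjection in $\CM(A)$ such that $\pi\rho$
splits. Lift a splitting to $s\colon M''\to M$. Then $1-\rho s$ is killed by
$\pi$, so it factors through a projective module and hence equals $\rho h$ for
some $h$. Thus $s+h$ splits $\rho$, which proves injectivity.
\end{proof}

\section{The non-complete case}\label{sec:poly}

Let $\Ab$ and $\CM(\Ab)$ be defined as in Section~\ref{sec:cat}, but with
$\CC[t]$ in place of $\CC[[t]]$. Jensen-King-Su note in \cite[Rem.~3.3]{JKS}
that their theorem would hold for $\Ab$ if the Krull-Schmidt Theorem were known
for $\Ab$-modules. We can argue in the opposite direction.

\begin{proposition}\label{prop:poly}
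Theorem~\ref{thm:main} holds with $\Ab$ in place of $A$.
\end{proposition}

\begin{proof}
Section~\ref{sec:cat} and the proof of Theorem~\ref{thm:main} apply to
$Z=\CC[t]$ unchanged, except at the two points where we used that $Z$ is local.

The first is that $M_0\not\subseteq tM_k$ produces a summand $\const{Z}$.
Choose a basis of $M_k$ and a coordinate function $\lambda$ with
$\lambda(M_0)\not\subseteq(t)$. The ideal $\lambda(M_0)$ contains $t^k$, since
$t^kM_k\subseteq M_0$, and so it contains $1$, as required.

The second is the uniqueness of minimal lifts. There we had an isomorphism
$g\colon\pi M\to\pi M'$ and a map $f\colon M_k\to M'_k$, invertible modulo $t$,
with $p'f=gp$. Write $f$ as an $r\times r$ matrix, where we may assume $r>0$.
Units of $\CC[[t]]$ have $r$th roots, so there is $u\in\CC[t]$ with
$u^r\det f\equiv1 \pmod{t^k}$. Then $uf$ reduces to an element of
$\SL_r(\CC[t]/(t^k))$. Over a local ring, $\SL_r$ is generated by elementary
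matrices, and these lift to $\SL_r(\CC[t])$. Hence $uf\equiv h\pmod{t^k}$ for
some $h\in\SL_r(\CC[t])$. As $t^k$ kills $\pi M'$, we have $p'h=(ug)p$, and
$ug$ is an isomorphism because $u(0)\neq0$. As before, $h$ and $h^{-1}$ are
then morphisms, so $M\cong M'$.
\end{proof}

\begin{corollary}\label{cor:KS}
Every object of $\CM(\Ab)$ is a direct sum of indecomposables, uniquely up to
isomorphism and order. Completion $\CM(\Ab)\to\CM(A)$ is a bijection on
isomorphism classes.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:poly}, the additive bijection of
Remark~\ref{rem:classes} holds for $\Ab$ as well as for $A$. The first claim
follows, because decompositions of finite dimensional $\Pi$-modules are unique.
The second follows because completion changes neither $\pi M$ nor $\rk M$.
\end{proof}

For $k=2$, uniqueness of decompositions in $\CM(\Ab)$ is due to Demonet-Luo
\cite{DL}. We make no claim about $\Ab$-modules that are not Cohen-Macaulay.

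\begin{thebibliography}{99}

\bibitem{DI} L.~Demonet and O.~Iyama,
\emph{Lifting preprojective algebras to orders and categorifying partial flag
varieties}, Algebra Number Theory 10 (2016); arXiv:1503.02362.

\bibitem{DL} L.~Demonet and X.~Luo,
\emph{Ice quivers with potentials associated with triangulations and
Cohen-Macaulay modules over orders}, Trans. Amer. Math. Soc. 368 (2016);
arXiv:1307.0676.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras II: finite type classification},
Invent. Math. 154 (2003) 63--121.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer,
\emph{Partial flag varieties and preprojective algebras},
Ann. Inst. Fourier 58 (2008) 825--876.

\bibitem{JKS} B.~T.~Jensen, A.~King and X.~Su,
\emph{A categorification of Grassmannian cluster algebras},
Proc. London Math. Soc. 113 (2016) 185--212.

\bibitem{JKS2} B.~T.~Jensen, A.~King and X.~Su,
\emph{Categorification and the quantum Grassmannian},
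Adv. Math. 406 (2022); arXiv:1904.07849.

\bibitem{KT} S.~N.~Karp and H.~Thomas,
\emph{$q$-Whittaker functions, finite fields, and Jordan forms},
arXiv:2207.12590.

\bibitem{Na} H.~Nakajima,
\emph{Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras},
Duke Math. J. 76 (1994) 365--416.

\bibitem{Ri} L.~Riordan,
\emph{Cohen Macaulay modules and positroid varieties}, arXiv:2606.15401.

\bibitem{Sc} J.~Scott,
\emph{Grassmannians and cluster algebras},
Proc. London Math. Soc. 92 (2006) 345--380.

\bibitem{Si} D.~Simson,
\emph{Linear representations of partially ordered sets and vector space
categories}, Gordon and Breach, 1992.

\end{thebibliography}

\end{document}
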